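# Geodesically complete and nonlinearly stable bouncing cosmologies in Palatini gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quadratic Palatini gravity has been reported to replace the big bang of Bianchi I universes by a regular bounce. We show that those bounces violate the field equations at the turning point, and that with radiation and any nonzero anisotropy the true continuation is singular. We then construct a family of Palatini actions, in first-order form and without new propagating fields, that does remove the big bang. For any mixture of fluids with $0\le w_i\le1$, every non-tilted Bianchi universe not of type IX bounces and is causally geodesically complete. The big bang of type IX is removed as well. If dust and a positive cosmological constant are present, the Bianchi I bounces are nonlinearly stable: an open set of analytic data without symmetries yields spacetimes that are complete in both time directions and have bounded curvature.

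## 1 Introduction

General relativity (GR) predicts that an expanding universe filled with ordinary matter began in a singularity. A modification that avoids this in a Friedmann model has passed only a weak test, because shear and inhomogeneity grow during contraction. A convincing resolution should survive both, and it should give freely falling matter an infinite past.

Palatini theories, in which metric and connection are varied independently, are attractive candidates because they can alter the dynamics without adding degrees of freedom. Barragán and Olmo [1] found that $f(R)$ bounces develop a divergent shear, and proposed $f=R+aR^2+bQ$, with $Q=R_{\mu\nu}R^{\mu\nu}$, as a cure. Olmo [2] extended the analysis to several fluids. In both works the test of regularity was that the density, expansion and shear of Bianchi I models stay bounded. Eddington-inspired Born–Infeld (EiBI) gravity [3] also has bouncing and asymptotically static solutions, but their tensor modes diverge [4]. A study of its extensions concluded that some asymptotically static solutions can be stabilized, while bounces are more prone to instability [5].

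Outside the Palatini setting, nonsingular homogeneous models are known in mimetic gravity [6] and effective loop cosmology [7]. A complete flat bounce with bounded linear perturbations was recently built in a vector theory, with nonlinear stability left open [8]. Nonlinear stability has been proved for de Sitter space [9] and for certain singular big bangs [10, 11]. We know of no such theorem for a spatially flat bounce.

Here we prove one, together with a completeness theorem for arbitrarily large homogeneous anisotropy. Our action makes ordinary matter look ultra-stiff ($w>1$) to the auxiliary metric, whose singularity is then mapped to the infinite past of the physical metric. Three ingredients come from earlier work:

- the Einstein-frame form of Palatini theories [3, 5, 12];
- the isotropizing effect of ultra-stiff matter [11, 13, 14];
- the observation that matter can be geodesically complete while gravitons are not [15].

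The action, its global solution for fluids, the diagnosis of the quadratic model and the two theorems are, to our knowledge, new.

Section 2 introduces the action and Section 3 couples it to fluids. Section 4 treats homogeneous universes, first in the quadratic model and then in the new one (Theorem 1). Section 5 removes the symmetry assumption (Theorem 2). Section 6 discusses limitations.

## 2 Dynamics of Palatini theories in first-order form

We set $8\pi G$ and the high-curvature scale to one. Let $g$ be the physical metric, $\Gamma$ a torsionless connection and $h$ an auxiliary metric. Define
$$X^\mu{}_\nu=h^{\mu\alpha}g_{\alpha\nu},\qquad J=\sqrt{\det X},$$
and require $X$ to have positive eigenvalues. Consider
$$S=\int d^4x\sqrt{-h}\left[\tfrac12h^{\mu\nu}R_{\mu\nu}(\Gamma)-\Lambda+\Psi(X)\right]+S_m[g,\psi],\qquad\Lambda\ge0. \tag{1}$$
With $B=g^{-1}\mathrm{Ric}(\Gamma)$ and $\Sigma=X/J$, the gravitational Lagrangian is $\frac12\sqrt{-g}\,[\mathrm{tr}(\Sigma B)+2(\Psi-\Lambda)/J]$. This is the Legendre form of a Palatini Lagrangian $f(B)$, and $\Sigma=\partial f/\partial B$ is the matrix used in [2].

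Variation of $\Gamma$ makes it the Levi-Civita connection of $h$. Variation of $g$ and $h$ gives
$$JT=-2X\frac{\partial\Psi}{\partial X},\qquad G^\mu{}_\nu(h)=JT^\mu{}_\nu+(\Psi-\Lambda)\delta^\mu_\nu , \tag{2}$$
where the index of $T$ is raised with $g$ and that of $G$ with $h$. The first equation is algebraic, so no new field propagates. In an $f(R,Q)$ theory the second equation holds with $\Psi-\Lambda$ replaced by $-J(f+\mathrm{tr}\,T)/2$ [2].

### 2.1 The model

We take
$$\boxed{\;\Psi=\frac{J^A-1}{A}+\frac1p\left(\frac{\mathrm{tr}X^2}{4J^{p+1}}-1\right),\qquad A<1,\quad 1<p<3A-1.\;} \tag{3}$$
The allowed exponents form an open set, which contains $A=4/5$, $p=6/5$.

Write $X=\exp(\frac12\ln J+2Y)$ with $Y$ traceless. Then $\Psi=\frac12(A+p)(\ln J)^2+\frac2p\mathrm{tr}Y^2+\dots$ has a nondegenerate critical point at $X=1$. Hence $h$ can be eliminated near the vacuum. For $\Lambda=0$ the result is
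$$f=R+\frac1{16}\left(p-\frac1{A+p}\right)R^2-\frac p4Q+O(B^3).$$
At low curvature this is a quadratic Palatini theory. At high curvature the theory is defined by (1).

For (3), the algebraic equation reads
$$JT=\left[\frac{p+1}{4p}\frac{\mathrm{tr}X^2}{J^{p+1}}-J^A\right]\mathbb 1-\frac{X^2}{pJ^{p+1}} . \tag{4}$$
Thus $X^2$, and with it the positive root $X$, has the same eigenspaces as $T$. The anisotropic branches that occur in other Palatini theories [16] are absent.

## 3 The model with perfect fluids

For a perfect fluid, $X$ has an eigenvalue $N^2$ along the flow and a triple eigenvalue $s^2$. In an $h$-orthonormal comoving coframe,
$$g=-N^2(e^0)^2+s^2\sum_a(e^a)^2,\qquad J=Ns^3 . \tag{5}$$
The eigenvalues of $\Sigma$ are $\sigma_1=N/s^3$ and $\sigma_2=1/(Ns)$. By (2), $h$ obeys Einstein's equations for a perfect fluid with
$$\tilde\rho=J\rho-\Psi+\Lambda,\qquad\tilde\rho+\tilde P=J(\rho+P). \tag{6}$$

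### 3.1 A bound on the density

Define
$$y_1=J^A,\qquad y_2=N^4J^{-p-1},\qquad y_3=s^4J^{-p-1},$$
so that $y_2y_3^3=J^{-4p}$. Equation (4) is equivalent to
$$pJ(\rho+P)=y_2-y_3,\qquad J\left[(p+1)\rho-(3-p)P\right]=4(y_1-y_3). \tag{7}$$
If $|P|\le\rho$, these give
$$4(y_1-y_3)\ge2(p-1)J\rho\ge\frac{p-1}{p}(y_2-y_3)\ge0 .$$
Therefore $y_1\ge y_3$ and $y_1\ge(p-1)y_2/4p$, which together imply $J^{4(A+p)}\ge(p-1)/4p$. Since also $\rho\le2J^{A-1}/(p-1)$,
$$\rho\le\frac2{p-1}\left(\frac{4p}{p-1}\right)^{\frac{1-A}{4(A+p)}} . \tag{8}$$
This bound uses no symmetry and no equation of state. For $A=4/5$, $p=6/5$ it is below $11$.

### 3.2 The equation of state seen by the auxiliary metric

From now on the matter is a mixture with a common velocity $u$ and a conserved number density $n>0$:
$$\rho=\sum_{i=1}^M\rho_{i,0}\,n^{1+w_i},\qquad P=n\mu-\rho,\qquad\mu=\frac{d\rho}{dn}, \tag{9}$$
where $\rho_{i,0}>0$ and $0\le w_1<\dots<w_M\le1$.

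The density takes the same values on both sides of a bounce, so it cannot label the state. We use instead
$$\ell=\ln(ns^3).$$
At fixed $\ell$ one has $N\partial_N(J\rho)=J\rho$ and $s\partial_s(J\rho)=-3JP$. The algebraic equation in (2) therefore says exactly that $\Phi_\ell=J\rho-\Psi$ is stationary in $(N,s)$.

In the coordinates $(y_1,y_2)\in(0,\infty)^2$,
$$\Phi_\ell=\sum_i\rho_{i,0}e^{(1+w_i)\ell}y_1^{\alpha_i}y_2^{\beta_i}-\frac{y_1-1}{A}-\frac{y_2+3y_1^{-4p/(3A)}y_2^{-1/3}-4}{4p}, \tag{10}$$
where
$$\alpha_i=\frac{p+1-(3-p)w_i}{4A},\qquad\beta_i=\frac{1+w_i}4,$$
$$1-\alpha_i-\beta_i=\frac{3A-1-p+(3-A-p)w_i}{4A}.$$
The inequalities in (3) make all three numbers positive for $0\le w_i\le1$.

Each term of the sum in (10) thus has a negative definite Hessian. The remaining part is concave, because a product of negative powers is convex. Moreover $\Phi_\ell\to-\infty$ at infinity and on the boundary of the quadrant. So $\Phi_\ell$ has exactly one critical point, a nondegenerate maximum, and $N(\ell)$ and $s(\ell)$ are analytic on the whole real line.

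Since $\tilde\rho=\Lambda+\max\Phi_\ell$, differentiation gives
$$\frac{d\tilde\rho}{d\ell}=J(\rho+P)=\tilde\rho+\tilde P>0 .$$
The source of $h$ is therefore a barotropic fluid with number density $e^\ell$ and enthalpy per particle $\tilde\mu=N\mu$.

As a maximum of convex functions of $e^\ell$, the function $\tilde\rho-\Lambda$ is convex. It vanishes at $e^\ell=0$, where the maximum is at $y_1=y_2=1$. Hence
$$\tilde\rho>\Lambda,\qquad\tilde P\ge-\Lambda,\qquad c^2\equiv\frac{d\tilde P}{d\tilde\rho}=\frac{d\ln\tilde\mu}{d\ell}\ge0 .$$

Conversely, any Einstein–Euler solution with this equation of state gives a solution of the theory through (5). Equations (2) hold by construction. The fluid equations also agree, because the current density $\sqrt{-g}\,nu^\mu$ and the one-form $\mu u_\mu$ equal their counterparts for $h$.

### 3.3 The two limits

As $\ell\to+\infty$ or $\ell\to-\infty$, we write $F\simeq e^{k\ell}$ if $e^{-k\ell}F$ is an analytic function of finitely many decaying exponentials $e^{-k_j|\ell|}$ and has a positive limit. Such relations can be differentiated, and they hold uniformly under small complex shifts of $\ell$.

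As $\ell\to-\infty$, the implicit function theorem at $y_1=y_2=1$ gives $N\simeq s\simeq1$ and $n\simeq e^\ell$. More precisely, $N,s=1+O(\rho)$ and $\tilde\rho=\Lambda+\rho+O(\rho^2)$. This is the GR regime.

For $\ell\to+\infty$, define
$$\nu_i=\frac{1+w_i}{2(1-\alpha_i-\beta_i)},\qquad\nu=\nu_1 .$$
Because $A<1$, $\nu_i$ decreases strictly with $w_i$. Its value at $w_i=1$ gives
$$\nu\ge\frac{2A}{1+A-p}>2. \tag{11}$$
Put $y_j=e^{2\nu\ell}\hat y_j$ for $j=1,2$. Then $e^{-2\nu\ell}\Phi_\ell$ equals
$$\rho_{1,0}\hat y_1^{\alpha_1}\hat y_2^{\beta_1}-\hat y_1/A-\hat y_2/4p$$
plus terms with exponentially decaying coefficients. This limit has a nondegenerate, positive, interior maximum. The implicit function theorem gives
$$\tilde\rho\simeq J^A\simeq e^{2\nu\ell},\qquad N\simeq J^{(1+p+A)/4},\qquad\rho\simeq n^{1+w_1}\simeq J^{A-1}. \tag{12}$$
Thus $\tilde P/\tilde\rho\to2\nu-1>3$, while the physical density tends to zero.

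## 4 Homogeneous cosmologies

### 4.1 Shear and expansion

Consider a Bianchi model whose fluid is orthogonal to the homogeneous slices. Let $\tau$ and $t$ be the proper times of $h$ and $g$, so that $dt=Nd\tau$. For the metric $h$, let $K_{ab}$ be the second fundamental form of the slices, $\Theta$ its trace, $\tilde\sigma_{ab}$ its traceless part, and ${}^3R$ the spatial scalar curvature. With $\tilde\sigma^2=\tilde\sigma_{ab}\tilde\sigma_{ab}$,
$$\frac{d\ell}{d\tau}=-\Theta,\qquad\frac23\Theta^2=2\tilde\rho+\tilde\sigma^2-{}^3R,\qquad\frac{d\Theta}{d\tau}=-\frac{\Theta^2}3-\tilde\sigma^2-\frac{\tilde\rho+3\tilde P}2 . \tag{13}$$
These equations also hold in $f(R,Q)$ and EiBI theories wherever $\sigma_1,\sigma_2>0$. In Bianchi I one has in addition $\tilde\sigma_{ab}\propto e^\ell$, and (13) gives
$$\frac{d\Theta}{d\tau}=-\frac32\left[J(\rho+P)+\tilde\sigma^2\right]<0 . \tag{14}$$

The auxiliary metric therefore cannot bounce when $\rho+P>0$; see [17] for the analogue in metric $f(R)$ gravity. Nor can it be complete. If $\Theta>0$ at some time, (14) forces one of its scale factors $\tilde a_i$ to decay at least exponentially toward the past. Null geodesics along that axis then have finite affine length $\int\tilde a_i\,d\tau$. While $\sigma_1,\sigma_2>0$, completeness of $g$ is the most that any of these theories can offer.

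Bounded shear does not suffice for that. The physical Hubble rates satisfy $H_i-H_j\propto n/\sigma_1$. In the asymptotically static EiBI phase, $n$ and $\sigma_1$ tend to positive constants [5]. Any anisotropy then makes one physical scale factor decay exponentially, and $g$ is null incomplete.

### 4.2 The quadratic $f(R,Q)$ model

The regular anisotropic bounces of [1, 2] join a contracting and an expanding branch at the maximum density, where $\sigma_1,\sigma_2>0$. Both branches approach GR at low density.

By (14), $\Theta$ is negative and decreasing on the first branch. On the second it is positive and decreasing. It must therefore jump upward at the junction. Since $h$ is continuous and nondegenerate there, $R_{\mu\nu}(h)$ contains a delta function, whereas the field equations equate it to a bounded tensor. **The joined spacetime is not a solution.** The defect cannot be seen in the Friedmann equation, which involves only $\Theta^2$.

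For radiation the true continuation can be found exactly. Take $f=R+aR^2+Q$, as in [2], with field equation
$$f_RB+2B^2-\tfrac12f=T .$$
Its trace gives $R=0$. The spatial eigenvalues of $B$ obey $(B_i-B_j)(1+2B_i+2B_j)=0$, so they remain equal while they are positive. Writing $B=\mathrm{diag}(-3\zeta,\zeta,\zeta,\zeta)$, we obtain
$$\rho=3\zeta(1-4\zeta),\qquad\sigma_1=1-6\zeta,\qquad\sigma_2=1+2\zeta .$$
The density reaches its maximum $3/16$ at $\zeta=1/8$. The range $\zeta>1/8$ is the second algebraic branch noted in [16].

From $e^{4\ell/3}\propto\rho/(\sigma_1\sigma_2)$ and (13),
$$\frac{d\ell}{d\zeta}=\frac{3(1-8\zeta+28\zeta^2)}{4\zeta(1-4\zeta)\sigma_1\sigma_2},\qquad\left(\frac{d\ell}{dt}\right)^2=\frac{9\zeta(1-2\zeta)}{\sigma_1}+\frac{C^2\rho^{3/2}}{\sigma_1^2}.$$
The last term equals $\frac32\sigma^2$, where $\sigma^2=\sum_i(H_i-\theta)^2$ is the physical shear and $\theta=\frac13\sum_iH_i$. For a universe that expands at late times,
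$$\frac{d\zeta}{dt}=-\frac{4\zeta(1-4\zeta)(1+2\zeta)}{3(1-8\zeta+28\zeta^2)}\sqrt{9\zeta(1-2\zeta)(1-6\zeta)+C^2\rho^{3/2}} .$$

If $C\ne0$, the right-hand side is analytic and negative on $(0,1/6]$. Toward the past, $\zeta$ crosses $1/8$ and reaches $1/6$ at a finite time $t_s$. There $\theta=-\dot\rho/4\rho$ is analytic, while $d\ell/dt\sim-3/[4(t-t_s)]$. Hence
$$R(g)=6\dot\theta+12\theta^2+\sigma^2\sim\frac3{8(t-t_s)^2}.$$
For every $a$, each anisotropic radiation universe of this model that approaches GR at late times has a curvature singularity in its finite past.

### 4.3 Nonsingular anisotropic universes

We return to the model (3) and allow any Bianchi type.

**Control of the shear.** Except in type IX, ${}^3R\le0$ [18]. In type IX, with structure constants $n_1,n_2,n_3>0$ in a Milnor frame, Schur's inequality gives
$${}^3R=\sum_{i<j}n_in_j-\frac12\sum_in_i^2\le\frac32(n_1n_2n_3)^{2/3},$$
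and $n_1n_2n_3\propto e^\ell$. In all cases, then, ${}^3R\le k_0e^{2\ell/3}$ for a constant $k_0$, which we take to be zero outside type IX. Define
$$Z=\tfrac23\Theta^2-2\tilde\rho+k_0e^{2\ell/3}\ge\tilde\sigma^2 .$$
Equations (13) give
$$\frac{dZ}{d\ell}=\frac23Z+\frac43\tilde\sigma^2,\qquad\text{so that}\qquad\frac23Z\le\frac{dZ}{d\ell}\le2Z. \tag{15}$$

Outside type IX, $\Theta^2\ge3\tilde\rho>0$, and we orient time so that $\Theta>0$. In type IX we assume that $\Theta>0$ and $\tilde\rho+3\tilde P\ge0$ at some $\ell_0$, which in GR would force a big bang. Since $\tilde\rho+3\tilde P$ increases with $\ell$, (13) then gives $\Theta\ge\Theta(\ell_0)$ at all earlier times.

By (15), $K_{ab}$ and $K_{ab}/\Theta$ are bounded on bounded intervals of $\ell$. The solution therefore exists for all real $\ell$, or for all $\ell\ge\ell_0$ in type IX.

**The past.** As $\ell\to+\infty$, (15) gives $Z=O(e^{2\ell})$. By (11) and (12),
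$$\Theta^2/3\tilde\rho\to1,\qquad\tilde\sigma/\Theta=O(e^{-(\nu-1)\ell}).$$
The logarithmic $\ell$-derivative of $e^{2\ell/3}h_{ij}=n^{2/3}g_{ij}$ is $-2\tilde\sigma^i{}_j/\Theta$. This is integrable, so $n^{2/3}g_{ij}$ converges to a Riemannian metric.

From $dt=-Nd\ell/\Theta$, the time $|t|$ grows like $J^{(1+p-A)/4}$. Consequently
$$g_{ij}=|t|^{2q}\left(g^\infty_{ij}+o(1)\right)\quad\text{as }t\to-\infty,\qquad q=\frac{4(1-A)}{3(1+w_1)(1+p-A)}\in\left(0,\tfrac13\right). \tag{16}$$

The physical second fundamental form is
$$H_{ab}=\frac\Theta N\left(\frac13\frac{d\ln n}{d\ell}\,\delta_{ab}+\frac{\tilde\sigma_{ab}}\Theta\right).$$
At early times it is negative definite and $O(|t|^{-1})$. Its time derivative is $O(t^{-2})$, by (13) and the shear equation $d\tilde\sigma_{ab}/d\tau=-\Theta\tilde\sigma_{ab}-{}^3R_{\langle ab\rangle}$. The spatial structure constants of a $g$-orthonormal frame are $O(|t|^{-q})$. The Gauss–Codazzi equations then show that the Riemann tensor of $g$ is $O(|t|^{-2q})$ in that frame.

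Along a causal geodesic with affine parameter $\lambda$ and spatial velocity $|v|\le1$, the energy $E=dt/d\lambda$ satisfies
$$\frac{d\ln E}{dt}=-H_{ab}v^av^b . \tag{17}$$
So $E$ is bounded on finite time intervals and, the slices being complete, the geodesic crosses all of them. Since $H_{ab}<0$ at early times, $E$ stays bounded as $t\to-\infty$. Therefore $\int dt/E$ diverges.

**The future, outside type IX.** Here we follow the standard GR arguments [18, 19]. As $\ell\to-\infty$, (15) gives $Z=O(e^{2\ell/3})$. Thus $\Theta$ is bounded and $t\to+\infty$.

If $\Lambda>0$, then $\Theta\to\sqrt{3\Lambda}$ and $\tilde\sigma/\Theta$ is integrable in $\ell$. The preceding argument applies with $H_{ab}>0$ and gives completeness and bounded curvature.

If $\Lambda=0$, then $\tilde P\ge0$, and (13) gives $\Theta\le3/(\tau-\tau_0)$ and $\tilde\sigma^2\le\frac23\Theta^2$. The eigenvalues of $K_{ab}$ are therefore at least $-\Theta/3$. Now $NH_{ab}=K_{ab}+\delta_{ab}\,d\ln s/d\tau$, and $\ln s$ has bounded variation at late times. So (17) gives $E=O(\tau)$, and $\int dt/E$ again diverges. In type I the curvature involves only $H_{ab}$ and its time derivative, which are bounded.

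Finally, the physical volume is proportional to $1/n$, which diverges at both ends. We have proved the following.

**Theorem 1.** *Consider a non-tilted Bianchi solution of the model (3), with $\Lambda\ge0$, any mixture (9) and any amount of anisotropy.*

1. *If it is not of type IX, then $g$ is timelike and null geodesically complete in both directions. The volume has a positive minimum and diverges at both ends.*
2. *If it is of type IX, with $\Theta>0$ and $\tilde\rho+3\tilde P\ge0$ at some time, then $g$ is timelike and null complete to the past.*
3. *In both cases the density obeys (8), and the early universe contracts isotropically according to (16), with curvature tending to zero. In case 1 the curvature is bounded for all time if $\Lambda>0$ or if the type is I.*

By time reversal, part 2 also removes the big crunch of type IX.

### 4.4 Example: radiation universe

Take $A=4/5$, $p=6/5$ and $P=\rho/3$. With $x=N/s\in(1,\infty)$, equations (7) give
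$$J^2=\frac{x^4+3}{4x},\qquad\rho=\frac52\,J^{-1/5}\,\frac{x^4-1}{x^4+3}.$$
There is exactly one bounce, at the root $x>1$ of $3x^8-166x^4+3=0$. Its density does not depend on the anisotropy. Here $\nu=4$, and all scale factors behave as $|t|^{1/7}$ in the far past.

On the flat isotropic background, tensor modes are the same for $g$ and $h$ and propagate on $h$ [5]. With primes denoting $d/d\ell$, their amplitude obeys
$$F''+\left(\frac{\Theta'}\Theta-1\right)F'+\frac{k^2e^{2\ell/3}}{\Theta^2}F=0 .$$
The friction coefficient tends to $\nu-1>1$. For large $\ell$ we therefore have $(|F|+|F'|)'\le k^2e^{2\ell/3}\Theta^{-2}|F|$, and the coefficient on the right is integrable. Both modes are regular at the bounce and bounded as $t\to-\infty$. The same holds for every mixture (9), so the tensor divergence of [4, 5] does not occur.

## 5 Inhomogeneous universes

Assume now that $\Lambda>0$ and that the mixture contains dust, $w_1=0$. Fix a Bianchi I solution on $\mathbb R\times\mathbb T^3$ and one of its slices.

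We perturb the induced metric and second fundamental form of $h$ freely. Since $d\tilde\rho/d\ell=\tilde\rho+\tilde P>0$, the four constraints determine $\ell$ and the fluid velocity algebraically. Perturbations are measured in the Banach algebra norm
$$\|U\|_r=\sum_{k\in\mathbb Z^3}|\hat U(k)|\,e^{r|k|}.$$

### 5.1 Comoving equations

We use a Lagrangian frame description, in the spirit of [20]. Let $e_0$ be the $h$-unit fluid velocity and $e_a$ a Fermi-propagated spatial frame. Choose comoving coordinates $x^i$, and a time $\varphi$ that is constant on the initial slice and satisfies $e_0\varphi=\tilde\mu$.

Then $\tilde\mu\,h(e_0,\cdot)=-d\varphi+\omega_idx^i$. Euler's equation says that the exterior derivative of this form annihilates $e_0$, so $\omega_i$ is independent of $\varphi$. Hence
$$e_0=\tilde\mu\,\partial_\varphi,\qquad e_a=e_a^i(\partial_i+\omega_i\partial_\varphi).$$
Vorticity is allowed. Define
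$$K_{ab}=h(\nabla_ae_0,e_b),\qquad\gamma_{abc}=h(\nabla_ae_b,e_c)=-\gamma_{acb},\qquad z_a=e_a\ell .$$
The acceleration is $a_a=-c^2z_a$, and $[e_0,e_a]=a_ae_0-K_{ab}e_b$. The evolution equations are
$$\begin{aligned}
e_0\ell&=-K_{bb},\qquad e_0e_a^i=-K_{ab}e_b^i,\qquad e_0\omega_i=0,\\
e_0z_a&=-K_{ab}z_b+c^2K_{bb}z_a-e_aK_{bb},\\
e_0K_{ab}&=-K_{cc}K_{ab}+\tfrac12(\tilde\rho-\tilde P)\delta_{ab}-\mathcal R_{ab}+D_aa_b+a_aa_b,\\
e_0\gamma_{abc}&=-K_{ad}\gamma_{dbc}+D_bK_{ca}-D_cK_{ba}-K_{ab}a_c+K_{ac}a_b-(K_{bc}-K_{cb})a_a .
\end{aligned} \tag{18}$$
Here $D_a$ is the covariant derivative built from $e_a$ and $\gamma_{abc}$, and
$$\mathcal R_{ab}=e_c\gamma_{abc}-e_a\gamma_{cbc}+\gamma_{abd}\gamma_{cdc}-\gamma_{cad}\gamma_{dbc}.$$
The first two lines follow from the fluid equations and the commutator. The third is the spatial Einstein equation. The fourth is the pair symmetry $R_{0abc}=R_{bc0a}$.

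### 5.2 Behavior at early and late times

Let $\eta(\varphi)$ be the background value of $\ell$, and let $\bar\Theta(\eta)$ be the background expansion. Then $\bar\Theta^2=3\tilde\rho(\eta)+\mathrm{const}\cdot e^{2\eta}$. Introduce
$$\xi=\ell-\eta,\qquad(\chi,\hat\gamma,\hat z)=\frac{(K,\gamma,z)}{\bar\Theta},\qquad\hat e_a^i=e^{-\eta/3}e_a^i,\qquad m=\frac{\tilde\mu(\eta)}{\tilde\mu(\eta+\xi)} .$$
In these variables
$$\frac{e_0}{\bar\Theta}=-\frac1m\partial_\eta,\qquad\frac{e_a}{\bar\Theta}=\frac{e^{\eta/3}}{\bar\Theta}\,\hat e_a^i\left(\partial_i-\frac{\bar\Theta}{\tilde\mu(\eta)}\,\omega_i\partial_\eta\right).$$

By Section 3.3, $e^{\eta/3}/\bar\Theta$ decays exponentially at both ends and $\bar\Theta/\tilde\mu(\eta)$ is bounded. Every derivative term on the right of (18) thus acquires an exponentially small coefficient. For small $\omega$, the terms containing $\omega_i\partial_\eta$ can be moved to the left and the resulting matrix inverted. This changes the system only by terms of the same small kind.

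Dropping the exponentially small terms leaves an autonomous system of ordinary differential equations at each end. In particular,
$$\begin{aligned}
\partial_\eta\xi&=m\,\mathrm{tr}\chi-1,\qquad\partial_\eta\hat e=(m\chi-\tfrac13)\hat e,\\
\partial_\eta\chi&=-\nu_*\chi+m\left[(\mathrm{tr}\chi)\chi-\Pi\,\mathbb 1\right]+O(|\hat\gamma|^2+|\hat z|^2).
\end{aligned}$$
The limiting coefficients are as follows.

| Limit | $\nu_*$ | $c^2$ | $m$ | $\Pi$ |
|---|---|---|---|---|
| Past, $\eta\to+\infty$ | $\nu$ | $2\nu-1$ | $e^{-(2\nu-1)\xi}$ | $\frac13(1-\nu)e^{2\nu\xi}$ |
| Future, $\eta\to-\infty$ | $0$ | $0$ | $1$ | $\frac13$ |

At both ends the background tends exponentially to an equilibrium with $\xi=0$, $\chi=\frac13\mathbb 1$, $\hat\gamma=\hat z=0$ and $\hat e$ invertible. The linearized equations for $(\hat\gamma,\hat z)$ are triangular, with diagonal entries $\frac13-\nu_*$ and $\frac13-\nu_*-c^2$.

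**In the past**, the traceless part of $\chi$ has eigenvalue $1-\nu$. The pair $(\xi,\mathrm{tr}\chi-1)$ has the matrix
$$\begin{pmatrix}1-2\nu&1\\-\nu&2-\nu\end{pmatrix},$$
with eigenvalues $1-\nu$ and $2(1-\nu)$. All these eigenvalues, and those of $(\hat\gamma,\hat z)$, are negative. Let $V$ be the deviation of $(\xi,\chi,\hat\gamma,\hat z)$ from the background, and $W$ that of $(\hat e,\omega)$.

**In the future**, with $-\eta$ as time, the eigenvalues for $(\chi,\hat\gamma,\hat z)$ are $-2$, $-1$ and $-\frac13$. The variable $\xi$ drops out of the right-hand sides, and we count it in $W$ instead of $V$.

Let a prime denote the derivative in the direction of evolution. In either direction, $U=(V,W)$ obeys an exact system of the form
$$V'=LV+\mathcal N(V)+e^{-\kappa|\eta|}F_1,\qquad W'=\mathcal M(U)V+e^{-\kappa|\eta|}F_2 . \tag{19}$$
Here $\kappa>0$, $L$ is a constant matrix with negative eigenvalues, $\mathcal N=O(|V|^2)$, and
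$$F_j=F_j^0(\eta,U)+F_j^i(\eta,U)\,\partial_iU .$$
We have $F_j^0(\eta,0)=0$ because the background is a solution. All coefficients are holomorphic in $U$ on a fixed neighborhood of zero and bounded uniformly in $\eta$. For large $|\eta|$ this follows from Section 3.3, and on the remaining interval it follows from compactness.

### 5.3 Global existence

We use the classical method of a shrinking radius of analyticity [21]. Choose an inner product with $\mathrm{Re}\langle v,Lv\rangle\le-2\epsilon|v|^2$ for some $\epsilon>0$. Let $r=r(\eta)\ge0$ and write $[U]=\sum_k|k||\hat U(k)|e^{r|k|}$.

While $\|U\|$ is small, the algebra property and (19) give
$$\begin{aligned}
\|V\|'&\le-\epsilon\|V\|+Ce^{-\kappa|\eta|}(\|U\|+[U])+r'[V],\\
\|W\|'&\le C\|V\|+Ce^{-\kappa|\eta|}(\|U\|+[U])+r'[W].
\end{aligned} \tag{20}$$
Neither $C$ nor the smallness threshold depends on $r$.

Set $\mathcal Y=\|V\|+(\epsilon/C)\|W\|$ and $r'=-C_1e^{-\kappa|\eta|}$, with $C_1$ large enough to absorb the terms in $[U]$. Then
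$$\mathcal Y'\le C_2e^{-\kappa|\eta|}\,\mathcal Y .$$
Over the entire evolution, $\mathcal Y$ grows by at most a factor $e^{2C_2/\kappa}$, and $r$ decreases by at most $2C_1/\kappa$.

The initial value of $U$ depends analytically on the data and finitely many of their spatial derivatives. Data that are small at radius $2+2C_1/\kappa$ therefore give a small $U$ at radius $1+2C_1/\kappa$. It follows that $\|U\|_1$ stays small for all $\eta$.

These estimates also hold for the Fourier truncations of (19), which are ordinary differential equations. Their solutions are thus global and uniformly bounded. By Arzelà–Ascoli, a subsequence converges, locally in $\eta$ and at every radius below 1, to a global solution. The first inequality in (20), applied at the fixed radius $1/2$, shows that $V\to0$. Hence $\partial_\eta U\to0$ at both ends.

It remains to recover the full Einstein equations. Analytic data satisfying the constraints have a local analytic Einstein–Euler development, which solves (18) in our gauge. The system (19) is of Cauchy–Kovalevskaya type, so its spatially analytic solutions are unique and are analytic in $\eta$ as well [21]. Our global solution therefore defines analytic fields $(h,e_0,\ell)$ that solve the Einstein–Euler equations on an open set. By analytic continuation they solve them everywhere.

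### 5.4 The physical spacetime

Since $\tilde\mu=N\mu$, equation (5) becomes
$$g=-\mu^{-2}(d\varphi-\omega)^2+\mathsf g_{ij}dx^idx^j,\qquad\mathsf g^{ij}=b_a^ib_a^j,\qquad b_a^i=n^{1/3}e^{-\xi/3}\hat e_a^i .$$
The matrix $\hat e$ and its inverse are bounded, and $n$ decays exponentially at both ends. Together with $\partial_\eta U\to0$, this has three consequences:

- For large $|\eta|$, the metric $\mathsf g_{ij}$ increases with $|\eta|$.
- Because dust is present, $\mu$ lies between positive constants, and $\sup_x|\partial_\eta\ln\mu|$ is integrable.
- For small data, $|\omega|_{\mathsf g}\le\mu/2$ everywhere.

Also, $\varphi$ covers the real line, because $|d\eta/d\varphi|=\bar\Theta/\tilde\mu(\eta)$ is bounded.

**Completeness.** For a future-directed causal geodesic with tangent $\dot x$, put $E=-g(\dot x,\partial_\varphi)>0$. Causality gives $\mathsf g_{ij}\dot x^i\dot x^j\le\mu^2E^2$. Therefore
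$$\tfrac12\mu^2E\le\dot\varphi\le\tfrac32\mu^2E .$$
The geodesic equation gives
$$\dot E=-\mu^2E^2\,\partial_\varphi\ln\mu-\tfrac12(\partial_\varphi\mathsf g_{ij})\dot x^i\dot x^j .$$
On finite intervals of $\varphi$, $d\ln E/d\varphi$ is bounded, so the geodesic crosses every slice.

Toward either end, the last term can only reduce $E$. The other term changes $\ln E$ by at most $2\int\sup_x|\partial_\eta\ln\mu|\,d\eta<\infty$. Thus $\dot\varphi$ is bounded, and the affine parameter is unbounded in both directions.

**Curvature.** Use the $g$-orthonormal frame $f_0=\mu\partial_\varphi$, $f_a=b_a^i(\partial_i+\omega_i\partial_\varphi)$. Its commutators are
$$\begin{aligned}
[f_0,f_a]&=-(f_a\ln\mu)f_0+(f_0b_a^i)(b^{-1})_i^cf_c,\\
[f_a,f_b]&=\mu^{-1}b_a^ib_b^j(\partial_i\omega_j-\partial_j\omega_i)f_0+(f_ab_b^i-f_bb_a^i)(b^{-1})_i^cf_c .
\end{aligned}$$
All derivatives of $U$ and $\ln n$ with respect to $(\eta,x)$ are bounded, by the analytic estimate, the evolution equations and Section 3.3. The components of the frame in these coordinates are therefore bounded with all their derivatives. The same holds for the commutator coefficients, since the factor $n^{1/3}$ in $b$ cancels against $b^{-1}$. Hence the Riemann tensor and each of its covariant derivatives have bounded frame components.

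We have proved the following.

**Theorem 2.** *Let $\Lambda>0$ and let the fluid (9) contain dust. For every Bianchi I solution of the model (3) on $\mathbb R\times\mathbb T^3$ and every homogeneous slice, there are $r,\delta>0$ with the following property. All data within distance $\delta$ of the background in $\|\cdot\|_r$, with no symmetry assumed, develop into a solution whose physical metric is timelike and null geodesically complete in both directions. Every polynomial curvature invariant of $g$ is bounded. The fluid contracts everywhere at early times and expands everywhere at late times.*

## 6 Conclusions and open questions

The bounces of [1, 2] with bounded shear fail because they require the auxiliary metric to bounce too. In the model (3) that metric evolves monotonically, while the physical volume passes smoothly through a minimum. One action covers dust, radiation, stiff matter and their mixtures. It gives geodesic completeness for arbitrary homogeneous anisotropy and, with dust and $\Lambda>0$, for an open set of inhomogeneous universes.

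The results have the following limits.

- **The auxiliary metric is past incomplete.** Section 4.1 shows that this cannot be avoided in Bianchi I while $\sigma_1,\sigma_2>0$. Gravitational waves propagate on $h$, and their speed $s/N$ relative to light tends to zero in the far past. The early phase is thus dilute but far from GR. It may be strongly coupled in a quantum treatment [5], which we have not examined.
- **The first-order form is essential.** For $\Lambda=0$, the difference between the spatial and temporal eigenvalues of $B$ is $(\tilde\rho-\tilde P)/2s^2+(\tilde\rho+3\tilde P)/2N^2$. It changes sign during the evolution, while $\sigma_1\ne\sigma_2$ throughout. No smooth single-valued $f(B)$ can do this. Whether some single-valued $f(R,Q)$ achieves Theorem 1 by another mechanism is open.
- **Theorem 2 concerns analytic data and a single fluid velocity.** The required radius $r$ may be large. An extension to Sobolev data, perhaps by the methods of [11], and to fluids in relative motion remains to be found.
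- **Other issues are untouched.** We have not shown that sound is slower than light at all times, and vacuum singularities such as Kasner's remain.
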